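\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Periodic Solutions to Hyperbolic Systems in Several Space Dimensions: Fredholm Criterion and Index Formula}
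\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study linear symmetric hyperbolic systems
$$
\p_tu+\sum_{j=1}^dA_j(t,x)\p_{x_j}u+B(t,x)u=f(t,x)
$$
with periodicity conditions in time and local boundary conditions in space. Kmit and Recke proved a Fredholm alternative for $d=1$ and asked what happens for $d>1$. We give a non-resonance condition which implies the Fredholm property in every dimension, for characteristics of any multiplicity, and we compute the index by a formula of Atiyah--Singer type. On closed manifolds the condition is also necessary, provided that the multiplicities are constant and the non-closed rays are dense. The index vanishes if $d$ is odd, so that the Fredholm alternative holds. If $d$ is even, the alternative is false in general. For $d=2$ it fails on an open set of strictly hyperbolic systems. Finally, in every dimension $d\ge2$, reflecting walls can produce a non-zero index although all rays are uniformly damped.
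\end{abstract}

\section{Introduction}

\subsection{Problem and main results}

We consider linear symmetric hyperbolic systems in $d\ge1$ space dimensions,
\begin{equation}\label{pde}
\p_tu+\sum_{j=1}^dA_j(t,x)\p_{x_j}u+B(t,x)u=f(t,x),\qquad x\in M,
\end{equation}
together with the periodicity condition
\begin{equation}\label{per}
u(t+2\pi,x)=u(t,x),\qquad x\in M,
\end{equation}
and the boundary condition
\begin{equation}\label{bc}
u(t,x)\in\cN(t,x),\qquad x\in\p M.
\end{equation}
Here $M$ is a compact connected Riemannian manifold with smooth, possibly empty, boundary; the main examples are tori and closures of bounded domains. The unknown $u$ takes values in $\C^n$. The matrices $A_j$ are Hermitian and transform like the components of a vector field. The coefficients $A_j$, $B$ and the subspaces $\cN\subset\C^n$ are $C^\infty$-smooth and $2\pi$-periodic in $t$. We write
$$
\T=\R/2\pi\Z,\quad X=\T\times M,\quad h(t,x,\xi)=\sum_jA_j(t,x)\xi_j,\quad A_\nu=h(t,x,\nu),
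$$
where $\nu$ is the outer unit conormal. We always assume that $A_\nu$ has locally constant rank on $\p X$ and that $\ker A_\nu\subset\cN$. Reflection boundary conditions are of the form \eqref{bc}.

Let $P$ be the closure in $L^2(X;\C^n)$ of the left-hand side of \eqref{pde}, defined first on the smooth functions satisfying \eqref{per} and \eqref{bc}. Its domain $D(P)$ carries the graph norm. The \emph{Fredholm alternative} is the statement that $P:D(P)\to L^2$ is a Fredholm operator of index zero. It implies that the problem is solvable for all $f$ exactly when the homogeneous problem has only the trivial solution.

For $d=1$, Kmit and Recke \cite{KR} proved the Fredholm alternative, in spaces of continuous functions, under a non-resonance condition. They left open whether their theorem extends to higher dimensions. Our answer has three parts.
\begin{itemize}
\item The Fredholm property extends to all dimensions, under a non-resonance condition which is also necessary for a large class of systems.
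\item The vanishing of the index does not extend. The index is a characteristic number of the bundle of amplified high-frequency waves. It is zero for odd $d$, but need not be zero for even $d$.
\item For $d\ge2$ surface waves give a second obstruction, which cannot be seen from the rays.
\end{itemize}

To state the results, set
$$
B_0=B-\tfrac12\operatorname{div}A,\qquad
\{F,G\}=\sum_j\bigl(\p_{\xi_j}F\,\p_{x_j}G-\p_{x_j}F\,\p_{\xi_j}G\bigr),
$$
where $\operatorname{div}A$ is the entrywise divergence of $(A_1,\dots,A_d)$. Matrix functions of $(t,x,\xi)$ that are homogeneous of degree zero in $\xi\ne0$ are identified with functions on the $2d$-dimensional manifold $\Sigma=\T\times S^*M$. For such a function $J$ put
\begin{equation}\label{LJ}
\cL J=JB_0+B_0^*J-\p_tJ+\tfrac12\bigl(\{J,h\}-\{h,J\}\bigr).
\end{equation}
Our non-resonance condition is the existence of the following object.

\begin{defn}\label{def}
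A \emph{Lyapunov symbol} is a smooth function $J$ on $\Sigma$, whose values are invertible (possibly indefinite) Hermitian matrices, such that
\begin{itemize}
\item[(N1)] $Jh=hJ$;
\item[(N2)] $\la(\cL J)v,v\ra>0$ for every eigenvector $v$ of $h$, at every point of $\Sigma$.
\end{itemize}
If $\p M\ne\emptyset$, we require in addition that
\begin{itemize}
\item[(N3)] $J$ is independent of $\xi$ near $\p X$, and $\cN$ is maximal among the subspaces on which $\la JA_\nu v,v\ra\ge0$;
\item[(N4)] either $\la JA_\nu v,v\ra\ge c|A_\nu v|^2$ on $\cN$ for some $c>0$, or $\cL J$ is positive definite at all points of $\p X$.
\end{itemize}
\end{defn}

Let $E^-\to\Sigma$ be the bundle of negative spectral subspaces of $J$. By $\ch(E^-)$ we denote its Chern character form, taken for the connection induced from the trivial bundle. Let $\Td$ be the Todd form of $TM\otimes\C$; it equals $1$ if $M$ is flat. We orient $\Sigma$ by $dt\wedge\alpha\wedge(d\alpha)^{d-1}$, where $\alpha=\xi\cdot dx$.

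\begin{thm}\label{thm:index}
Suppose that a Lyapunov symbol $J$ exists. Then:

(i) $P$ is a Fredholm operator.

(ii) With a sign $\varepsilon_d=\pm1$ depending only on $d$,
\begin{equation}\label{index}
\ind P=\varepsilon_d\int_\Sigma\ch(E^-)\wedge\Td .
\end{equation}

(iii) If $d$ is odd, the Fredholm alternative holds. It holds for every $d$ if $J$ is definite, or independent of $\xi$, or independent of $t$.
\end{thm}

For the converse we suppose that $\p M=\emptyset$ and that the eigenvalues of $h$ have constant multiplicities for $\xi\ne0$. Let $\lambda$ be one of them and $\Pi$ its eigenprojection. A \emph{ray} is a solution of $\dot x=\p_\xi\lambda$, $\dot\xi=-\p_x\lambda$, $t\in\R$. It is \emph{closed} if $(x,\xi/|\xi|)$ is periodic with a period in $2\pi\Z$. Along a ray we have the \emph{transport equation}
\begin{equation}\label{transport}
\Pi\dot v+\beta v=0,\qquad v=\Pi v,\qquad \beta=\Pi B_0\Pi-\tfrac12S(h-\lambda),
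\end{equation}
where
$$
S(G)=\sum_j\Pi\bigl(\p_{\xi_j}\Pi\;G\;\p_{x_j}\Pi-\p_{x_j}\Pi\;G\;\p_{\xi_j}\Pi\bigr)\Pi .
$$
If $G$ is Hermitian, then $S(G)$ is skew-Hermitian.

\begin{thm}\label{thm:nec}
Let $\p M=\emptyset$ and let the multiplicities be constant. The following are equivalent:

(a) $P+i\omega$ is Fredholm for every $\omega\in\R$.

(b) Along every ray, \eqref{transport} has an exponential dichotomy on $\R$, with constants independent of the ray.

(c) A Lyapunov symbol exists.

\noindent
If for each eigenvalue the non-closed rays are dense in $\Sigma$, then (a)--(c) are equivalent to the Fredholm property of $P$ alone. In that case, for odd $d$, the index is zero whenever $P$ is Fredholm.
\end{thm}

For a strictly hyperbolic system with unit eigenvectors $e$, condition (b) means that, for some $T$, the integral of $\re\la B_0e,e\ra$ does not vanish on any ray segment of duration $T$.

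The next theorem shows that neither the parity assumption nor (N4) can be removed.

\begin{thm}\label{thm:ex}
Let $k$ be a non-zero integer.

(i) Let $d$ be even, and let $M$ be $\T^d$ or the closure of any bounded smooth domain in $\R^d$. There is a problem \eqref{pde}--\eqref{bc} with constant $A_j$ and an energy-conserving boundary condition which has a Lyapunov symbol and satisfies $\ind P=2^{d/2}k$.

(ii) On $M=\T^2$ there is a strictly hyperbolic $8\times8$ system with $\ind P=2k$. Every symmetric system with smooth, sufficiently $C^1$-close coefficients is Fredholm with the same index.

(iii) Let $d\ge2$ and $M=[0,1]\times\T^{d-1}$. There is a problem with constant $A_j$ and energy-conserving reflection conditions for which $J=I$ satisfies (N1)--(N3), so that all rays are uniformly damped, and yet $P$ is Fredholm with
$$
\ind P=k\max\bigl\{1,2^{\lfloor(d-1)/2\rfloor-1}\bigr\}.
$$
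In particular, every non-zero integer occurs for $d=2,3,4$.
\end{thm}

Our last result concerns regularity. We say that $(N_s)$ holds if a Lyapunov symbol exists when $B_0$ in \eqref{LJ} is replaced by $B_0-s\{h,\log|\xi|\}$.

\begin{thm}\label{thm:reg}
Let $\p M=\emptyset$.

(i) If $(N_s)$ holds, then $P$ is Fredholm in $H^s(X)$, with index \eqref{index}.

(ii) If $(N_s)$ holds for all $s\in[s_0,s_1]$, then $u\in H^{s_0}(X)$ and $Pu\in H^{s_1}(X)$ imply $u\in H^{s_1}(X)$.

(iii) Suppose that $(N_0)$ holds, that the $A_j$ are independent of $t$, and that $\det h\ne0$ for $\xi\ne0$. If $f$ is smooth, then every distributional solution of \eqref{pde}, \eqref{per} is smooth.
\end{thm}

The Fredholm alternative is the starting point of the continuation and bifurcation theory of periodic solutions to hyperbolic equations; see \cite{KR2} for Hopf bifurcation. The later work on Fredholm solvability and regularity in \cite{KK,KR3} is also one-dimensional. In several dimensions, positive Lyapunov functions are used for boundary stabilization; see \cite{Ya}.

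Definition \ref{def} is an indefinite, microlocal form of the positivity condition of Friedrichs \cite{Fr}. Pseudodifferential symmetrizers go back to Friedrichs and Lax \cite{FL}, and equations like \eqref{transport} are classical \cite{De}. Theorem \ref{thm:nec} continues a line of work that describes essential spectra by cocycles over rays. Koch and Tataru \cite{KT} did this for hyperbolic semigroups, and Shvydkoy and Latushkin \cite{Sh,SL} for advective equations. There is also a Fredholm and index theory for operators with shifts and with quantized canonical transformations \cite{AL,SSS}. B\"ar and Strohmaier \cite{BS} proved an index theorem for the Lorentzian Dirac operator, with nonlocal spectral conditions at the initial and final times. To our knowledge, the index formula for the periodic problem, its dependence on the parity of $d$, and the failure of the Fredholm alternative are new.

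The main idea is to multiply $P$ by an \emph{elliptic} operator $Q$ of order zero so that $QP$ becomes accretive up to a compact operator. Then $\ind P=-\ind Q$, and elliptic index theory applies. No parametrix for the hyperbolic operator is needed. This is why variable multiplicities and glancing rays cause no difficulty in Theorem \ref{thm:index}.

Section \ref{sec:rem} comments on the assumptions, and Section \ref{sec:calc} collects the symbol calculus. Theorem \ref{thm:index} is proved in Sections \ref{sec:fred} and \ref{sec:ind}. Theorems \ref{thm:nec}, \ref{thm:ex} and \ref{thm:reg} are proved in Sections \ref{sec:nec}, \ref{sec:ex} and \ref{sec:reg}, respectively.

\subsection{Some remarks}\label{sec:rem}

\begin{rem}[\textbf{about one space dimension}]
The systems in \cite{KR} have $A_1=\operatorname{diag}(a_j)$ and real $B=(b_{jk})$, and $b_{jk}$ is divisible by $a_k-a_j$ for $j\ne k$. For $J=\operatorname{diag}(J_j(t,x))$ the diagonal entries of $\cL J$ are
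$$
2b_{jj}J_j-\p_tJ_j-\p_x(a_jJ_j).
$$
The other entries are $J_jb_{jk}+J_kb_{kj}$. They enter (N2) only where $a_j=a_k$, and there they vanish. So, with the first option in (N4), our condition involves only $a_j$, $b_{jj}$ and the reflection coefficients, as in \cite{KR}. It is the $L^2$ counterpart of the supremum norm condition used there. The space $L^2$ is the natural one for $d\ge2$: with constant coefficients, the Cauchy problem is well posed in $L^q$, $q\ne2$, only if the $A_j$ commute \cite{Br}.
\end{rem}

\begin{rem}[\textbf{about a non-zero index}]
Suppose that a Lyapunov symbol exists and $\ind P>0$. The same symbol serves for $P+\mu$ whenever $|\re\mu|$ is small. For all these $\mu\in\C$ the homogeneous system therefore has a solution $e^{\mu t}u(t,x)$ with periodic $u\ne0$. Thus the Floquet multipliers fill an annulus around the unit circle. For the open set in Theorem \ref{thm:ex}(ii), no small perturbation of the system makes $P$ invertible. Real symmetric examples with non-zero index are obtained by separating real and imaginary parts.
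\end{rem}

\begin{rem}[\textbf{about closed rays and the scope of the converse}]
The operator $\p_t+i/2$ is invertible, but (b) fails for it. Hence some assumption on closed rays is needed in the last part of Theorem \ref{thm:nec}. By Baire's theorem, ours fails only if an open set of rays is closed with a common period. We do not claim that the existence of a Lyapunov symbol is necessary for variable multiplicities or in the presence of a boundary. In the latter case it is not, by Theorems \ref{thm:index}(iii) and \ref{thm:ex}(iii) with $d=3$.
\end{rem}

\section{Symbol calculus and transport along rays}\label{sec:calc}

Write $\zeta=(\tau,\xi)$ and $p=\tau+h$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(X)$, and by $P^\dagger$ the formal adjoint of $P$. For smooth functions,
\begin{equation}\label{green}
(Pu,w)=(u,P^\dagger w)+\int_{\p X}\la A_\nu u,w\ra .
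\end{equation}
We use the equality of weak and strong solutions \cite{LP,Ra}: the smooth functions with boundary values in $(A_\nu\cN)^\perp$ are dense in $D(P^*)$ for the graph norm. If $\p M=\emptyset$, then $D(P)=\{u\in L^2:Pu\in L^2\}$.

Let $\hat X$ be the double of $X$, with $\hat X=X$ if $\p M=\emptyset$. Let $\|\cdot\|_s$ be the norm of $H^s(\hat X)$ and $\Lambda=(1-\Delta_{\hat X})^{1/2}$. An operator on $X$ is called \emph{admissible} if it is the sum of a smooth matrix function and a classical pseudodifferential operator of order zero whose kernel has compact support in the interior of $X\times X$. The standard calculus \cite{Ho} gives two facts.
\begin{itemize}
\item If the principal symbol is invertible, the operator is Fredholm in $L^2(X)$. It has an admissible parametrix, with remainders of order $-1$ supported in the interior.
\item If the operator is self-adjoint with positive definite principal symbol, it is bounded below by a positive constant minus a compact operator (G\aa rding's inequality).
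\end{itemize}

\begin{lem}\label{lem:symbol}
Let $\cG$ be a self-adjoint admissible operator whose principal symbol $G$ commutes with $p$, and let $G_{-1}$ be its subprincipal symbol. Then $\cG P+P^\dagger\cG$ has order zero, and its principal symbol is
\begin{equation}\label{symb}
GB_0+B_0^*G+\tfrac12\bigl(\{G,p\}-\{p,G\}\bigr)+i[G_{-1},p].
\end{equation}
Here the brackets are taken in all variables $(t,x,\tau,\xi)$. Where $G$ is independent of $\tau$, \eqref{symb} equals $\cL G+i[G_{-1},p]$. The quadratic form of the last term vanishes on $\ker p$.
\end{lem}

\begin{proof}
In coordinates in which the volume density is $1$, the Weyl symbol of $P$ is $ip+B_0$. Apply the composition formula $a\#b=ab+\frac1{2i}\{a,b\}+\cdots$. The term of order one is $i[G,p]=0$, and the terms of order zero are \eqref{symb}. Finally, $\{\tau,G\}=-\{G,\tau\}=\p_tG$.
\end{proof}

\begin{lem}\label{lem:transport}
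Let the multiplicities be constant, and let $G(t,x,\xi)$ be Hermitian, homogeneous of degree zero, and commute with $h$. Then every solution of \eqref{transport} satisfies
$$
\frac d{dt}\la Gv,v\ra=-\la(\cL G)v,v\ra .
$$
\end{lem}

\begin{proof}
Put $h'=h-\lambda$. Differentiating $h'\Pi=0$ and $\Pi G=G\Pi$ gives, for every first-order derivative $\p$,
$$
(\p h')\Pi=-h'\p\Pi,\qquad \Pi(\p G)h'=G(\p\Pi)h'-(\p\Pi)Gh'.
$$
Hence $\Pi\{G,h'\}\Pi=-GS(h')+S(Gh')$. Taking adjoints yields $\Pi\{h',G\}\Pi=-S(h')G+S(Gh')$. Let $\dot G=\p_tG+\{\lambda,G\}$ be the derivative along the ray. We obtain
$$
\Pi(\cL G)\Pi=-\Pi\dot G\Pi+G\beta+\beta^*G .
$$
Since $\la\dot v,Gv\ra=\la\Pi\dot v,Gv\ra=-\la\beta v,Gv\ra$, the claim follows.
\end{proof}

\section{Fredholm property}\label{sec:fred}

Let $J$ be a Lyapunov symbol. Choose a smooth function $\varphi$ with values in $[0,1]$, homogeneous of degree zero in $\zeta$, which equals $1$ near $\{|\tau|\le|h|\}$ and $0$ near $\{\xi=0\}$. Choose $\chi\in C_c^\infty(\operatorname{int}M)$, $0\le\chi\le1$, such that $J$ is independent of $\xi$ near $\supp(1-\chi)$. If $\p M=\emptyset$, take $\chi=1$. Let $\cJ_1$ be a self-adjoint operator on $\hat X$ with principal symbol $\varphi J$ over $X$, and set
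$$
\cJ=(1-\chi^2)J+\chi\cJ_1\chi,\qquad R=\cJ P+P^\dagger\cJ .
$$
The principal symbol of $\cJ$ is $gJ$, where $g=1-\chi^2(1-\varphi)$. Note that $g=1$ near $\{\det p=0\}$.

By Lemma \ref{lem:symbol}, $R$ is admissible. By (N2), its principal symbol $\sigma_R$ is positive on $\ker p$. Moreover $\sigma_R=\cL J$ where $\chi=0$, because each term of order zero coming from $\chi\cJ_1\chi$ or from $\chi^2J$ contains an undifferentiated factor $\chi$. By \eqref{green}, every smooth $u$ satisfies
\begin{equation}\label{energy}
2\re(\cJ Pu,u)=(Ru,u)+\int_{\p X}\la JA_\nu u,u\ra .
\end{equation}

\begin{prop}\label{prop}
Suppose that $\p M=\emptyset$ or that the second option in (N4) holds. Then $P$ is Fredholm and $\ind P=-\ind Q$, where $Q$ is an admissible operator with the invertible principal symbol
\begin{equation}\label{q}
q=gJ-i\chi^2p/|\zeta| .
\end{equation}
If $\p M=\emptyset$, this remains true when $B$ is a classical pseudodifferential operator of order zero on $X$. In that case (N2) is required for $v\in\ker p(\zeta)\setminus\{0\}$, with the symbol of $B_0$ evaluated at $\zeta$.
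\end{prop}

\begin{proof}
We may choose $\chi$ so that $\cL J>0$ wherever $\chi=0$. Then $\sigma_R$ is positive on $\ker(\chi p)$ at every point of $S^*X$. By compactness, $\sigma_R+C\chi^2p^2/|\zeta|^2>0$ for some $C>0$. Define
$$
Q=\cJ+P^\dagger\chi\bigl(\Lambda^{-1}+\tfrac C2\Lambda^{-2}\bigr)\chi .
$$
This operator is admissible and has the principal symbol \eqref{q}. By (N1),
$$
q^*q=g^2J^2+\chi^4p^2/|\zeta|^2 .
$$
If $g=0$, then $\chi=1$ and $\varphi=0$, so $p$ is invertible. Hence $q$ is invertible everywhere, and $Q$ is Fredholm.

For smooth $u$ we have
$$
2\re(QPu,u)=2\re(\cJ Pu,u)+2\|\Lambda^{-1/2}\chi Pu\|_0^2+C\|\Lambda^{-1}\chi Pu\|_0^2 .
$$
Use \eqref{energy}, and apply G\aa rding's inequality to $R+CP^\dagger\chi\Lambda^{-2}\chi P$. This gives $c>0$ and a compact self-adjoint operator $K$ such that
\begin{equation}\label{accr}
2\re\bigl((QP+K)u,u\bigr)\ge c\|u\|^2+\int_{\p X}\la JA_\nu u,u\ra
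\end{equation}
for all smooth $u$, without any boundary condition. We claim that $QP+K:D(P)\to L^2$ is bijective.

For $u\in D(P)$, (N3) and \eqref{accr} give $\|u\|\le C\|(QP+K)u\|$. The parametrix of $Q$ gives $\|Pu\|\le C\|QPu\|+C\|u\|$. Thus $QP+K$ is injective and has closed range.

Let $v$ be orthogonal to the range. Then $Q^*v\in D(P^*)$ and $P^*Q^*v+Kv=0$. Put $\cN'=(JA_\nu\cN)^\perp$. The form of $JA_\nu$ is non-positive on $\cN'$, since a positive vector in $\cN'$ could be added to $\cN$, contrary to maximality. Therefore \eqref{green} and \eqref{accr} give
\begin{equation}\label{accr2}
2\re\bigl((P^\dagger Q^*+K)w,w\bigr)\ge c\|w\|^2-\int_{\p X}\la JA_\nu w,w\ra\ge c\|w\|^2
\end{equation}
for smooth $w$ with boundary values in $\cN'$.

We show that $v$ is a limit of such functions in the graph norm of $P^\dagger Q^*$. Let $\psi$ be a cutoff which equals $1$ near $\p X$ and whose support is disjoint from $\supp\chi$. Near $\supp\psi$ the operator $Q^*$ is multiplication by the invertible matrix $J$. Hence $J\psi v=\psi Q^*v\in D(P^*)$. The equality of weak and strong solutions now gives the required approximation of $\psi v$. The function $(1-\psi)v$ is supported in the interior, and $P^\dagger Q^*(1-\psi)v\in L^2$. It is approximated by Friedrichs mollifiers, because $P^\dagger Q^*$ has order one. So \eqref{accr2} holds for $w=v$, and $v=0$.

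Consequently $QP$ is Fredholm of index zero. Since $Q$ is Fredholm, so is $P$, and $\ind P=-\ind Q$. If $\p M=\emptyset$, the argument used only that $B$ has order zero.
\end{proof}

\begin{lem}\label{lem:strict}
Suppose that the first option in (N4) holds, and let $u^0$ be the extension of $u$ by zero to $\hat X$. Then
$$
\|u\|\le C\|Pu\|+C\|u^0\|_{-1}\qquad\text{for all }u\in D(P).
$$
\end{lem}

\begin{proof}
It suffices to consider smooth $u$. Extend the coefficients of $P$ and $R$ smoothly to $\hat X$. For large $C$ the symbol $\sigma_R+Cp^2/|\zeta|^2$ is positive over a neighbourhood of $X$. G\aa rding's inequality for $u^0$ gives
$$
c\|u\|^2\le(Ru,u)+C\|Pu^0\|_{-1}^2+C\|u^0\|_{-1}^2 .
$$
By \eqref{green}, $Pu^0=(Pu)^0-A_\nu u\,\delta_{\p X}$. Interpolation and the trace theorem yield, for every $\epsilon>0$,
\begin{align*}
\|Pu^0\|_{-1}&\le\epsilon\|Pu^0\|_{-3/4}+C_\epsilon\|Pu^0\|_{-2}\\
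&\le C\epsilon\bigl(\|Pu\|+\|A_\nu u\|_{L^2(\p X)}\bigr)+C_\epsilon\|u^0\|_{-1}.
\end{align*}
Insert \eqref{energy}. For small $\epsilon$, the term with $A_\nu u$ is absorbed by the boundary integral in \eqref{energy}, thanks to (N4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}(i)]
Only the first option in (N4) remains. Let $\psi\ge0$ be a cutoff which equals $1$ near $\p X$ and is supported where $J$ is independent of $\xi$. Replacing $P$ by $P+r\psi J$, $r\ge0$, adds $2r\psi J^2\ge0$ to $\cL J$. So $J$ remains a Lyapunov symbol. By Lemma \ref{lem:strict}, all these operators have finite-dimensional kernel and closed range. They have the same domain and depend continuously on $r$, so their index is constant \cite[Ch.~IV, \S5]{Ka}. For large $r$, Proposition \ref{prop} applies. Hence $P$ is Fredholm, and $\ind P=-\ind Q$ in this case too.
\end{proof}

\section{Index formula}\label{sec:ind}

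We use the following case of the Atiyah--Singer theorem \cite{AS}; see \cite[\S7]{APS}. Let $M$ be closed, and let $J$ be any invertible Hermitian symbol on $\Sigma$. Then an elliptic operator on $X$ whose symbol is homotopic to $|\xi|J+i\tau$ has index
\begin{equation}\label{AS}
\varepsilon_d\int_\Sigma\ch(E^-)\wedge\Td .
\end{equation}
To pass from the general index formula to \eqref{AS}, replace $J$ by its sign and divide by $|\xi|+i\tau$. The resulting symbol is the identity on the positive subspace of $J$. On $E^-$ it is the scalar $(i\tau-|\xi|)/(i\tau+|\xi|)$, which winds once around zero as $\tau$ runs through $\R$. Integration over $\tau$ gives \eqref{AS}.

\begin{proof}[Proof of Theorem \ref{thm:index}(ii)]
The symbols
$$
gJ-i\chi^2(\tau+sh)/|\zeta|,\qquad 0\le s\le1,
$$
are invertible for the same reason as $q$. So we may replace $q$ by $gJ-i\chi^2\tau/|\zeta|$. This symbol is invertible for every invertible Hermitian $J$, and (N1) is no longer needed.

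If $\p M=\emptyset$, it equals $\varphi J-i\tau/|\zeta|$, which is homotopic to the adjoint of $|\xi|J+i\tau$. Then \eqref{AS} and $\ind P=-\ind Q$ give \eqref{index}.

Let $\p M\ne\emptyset$. A form pulled back from $X$ has integral zero over $\Sigma$ and over $\p\Sigma$. For $d\ge2$ this holds for reasons of degree. For $d=1$ the two directions $\pm\xi$ cancel. By Stokes' theorem, the integral in \eqref{index} is therefore unchanged by deformations of the metric, and by deformations of $J$ that remain independent of $\xi$ near $\p X$. The same is true of $\ind Q$. We may thus assume that the metric is a product near $\p M$ and that $J$ is independent of the distance to $\p M$ there.

Now extend everything evenly to the double. Since $Q$ is a multiplication operator near $\p X$, the extended operator is the direct sum of two copies of $Q$. So its index is $2\ind Q$, and the integral doubles as well. On the double, replace $\chi^2$ by $\chi^2+s(1-\chi^2)$, $0\le s\le1$, in the symbol, including in $g$. Invertibility is preserved, and at $s=1$ we are in the closed case.
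\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}(iii)]
Let $\iota(t,x,\xi)=(t,x,-\xi)$. Since $h\circ\iota=-h$, the matrices $h$ and $h\circ\iota$ have the same eigenspaces. Each term of the brackets in \eqref{LJ} contains one $\xi$-derivative and one factor $h$, and the two changes of sign cancel. Therefore
$$
\cL(J\circ\iota)=(\cL J)\circ\iota .
$$
So $J\circ\iota$ is also a Lyapunov symbol, with negative bundle $\iota^*E^-$. As $\iota^*\alpha=-\alpha$, the map $\iota$ multiplies the orientation of $\Sigma$ by $(-1)^d$. It preserves $\Td$. Applying \eqref{index} to both symbols gives
$$
\ind P=(-1)^d\ind P .
$$
This proves the assertion for odd $d$. In the remaining cases the integrand of \eqref{index} is pulled back from $X$ or from $S^*M$, so its integral is zero.
\end{proof}

\section{Necessity of the non-resonance condition}\label{sec:nec}

In this section $M$ is closed and the multiplicities are constant.

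\begin{lem}\label{lem:beam}
Fix a ray $(x(t),\xi(t))$. There are linear maps $v\mapsto u_m^v$, $m=1,2,\dots$, from the solutions of \eqref{transport} to smooth solutions of $Pu=0$ on $\R\times M$, with the following properties. Locally uniformly in $t$, the functions $u_m^v(t)$ are bounded in $L^2(M)$ and tend to zero in $H^{-1/2}(M)$. For each $t$ and each scalar operator $a(x,D_x)$ of order zero,
\begin{equation}\label{conc}
\bigl(a(x,D_x)u_m^v(t),u_m^v(t)\bigr)_{L^2(M)}\to a(x(t),\xi(t))\,|v(t)|^2 .
\end{equation}
\end{lem}

\begin{proof}
Take coordinates centred at $x(0)$ in which the volume density is $1$. Let $\phi\in C_c^\infty(\R^d)$ have $L^2$ norm one. Solve the Cauchy problem with
$$
u_m^v(0,x)=m^{d/4}\phi(\sqrt m\,x)\,e^{im\xi(0)\cdot x}\,v(0).
$$
The bound and the convergence in $H^{-1/2}$ follow from the energy estimates. At $t=0$ the analogue of \eqref{conc} holds for all matrix symbols, by the standard computation for wave packets.

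Fix $t_1$ and a real symbol $a$. Define a Hermitian symbol $G(t,x,\xi)$, block diagonal with respect to the eigenspaces of $h$, by two requirements: $G(t_1)=aI$, and $\la Gv,v\ra$ is constant for every solution of \eqref{transport} along every ray. By Lemma \ref{lem:transport}, the diagonal blocks of $\cL G$ vanish. The eigenvalues of $h$ are separated, so there is a Hermitian symbol $G_{-1}$ of degree $-1$ with
$$
\cL G+i[G_{-1},h]=0 .
$$
Let $\cG(t)$ be self-adjoint operators on $M$ with principal symbol $G$ and subprincipal symbol $G_{-1}$. The computation in Lemma \ref{lem:symbol} shows that, on bounded time intervals,
$$
\Bigl|\frac d{dt}\bigl(\cG u_m^v,u_m^v\bigr)_{L^2(M)}\Bigr|\le C\|u_m^v(t)\|_{H^{-1/2}(M)}^2\to0 .
$$
Integration from $0$ to $t_1$ gives \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
\emph{(c)$\Rightarrow$(a).} Adding $i\omega$ to $B$ does not change $\cL J$, so Theorem \ref{thm:index} applies.

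\emph{(a)$\Rightarrow$(b).} By (a) and the compactness of $[0,1]$,
\begin{equation}\label{apriori}
\|u\|\le C\|(P+i\omega)u\|+C\|u\|_{-1},\qquad u\in D(P),\quad\omega\in[0,1].
\end{equation}
Fix a ray and put $\nabla=\Pi\frac d{dt}+\beta$. Let $v_1,\dots,v_l$ be a basis of solutions of \eqref{transport}. A compactly supported smooth section of $\operatorname{ran}\Pi$ along the ray has the form $w=\sum c_j(t)v_j(t)$, and then $\nabla w=\sum\dot c_jv_j$. Put $U_m=\sum c_ju_m^{v_j}$, so that $PU_m=\sum\dot c_ju_m^{v_j}$. By \eqref{conc} with $a=1$ and dominated convergence,
$$
\|U_m\|_{L^2(\R\times M)}\to\|w\|_{L^2(\R)},\qquad
\|PU_m\|_{L^2(\R\times M)}\to\|\nabla w\|_{L^2(\R)} .
$$
For a function $U$ with compact support in $t$, set
$$
U^\omega(t)=\sum_{j\in\Z}e^{-i\omega(t+2\pi j)}U(t+2\pi j).
$$
This function is periodic, $(P+i\omega)U^\omega=(PU)^\omega$, and $\int_0^1\|U^\omega\|^2d\omega=\|U\|^2_{L^2(\R\times M)}$. Apply \eqref{apriori} to $U_m^\omega$, square, integrate over $\omega$, and let $m\to\infty$. We get
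\begin{equation}\label{rayest}
\|w\|_{L^2(\R)}\le C\|\nabla w\|_{L^2(\R)},
\end{equation}
with $C$ independent of the ray.

The operator $-P^*$ has the same form as $P$, with $B_0$ replaced by $-B_0^*$. Its transport operator is $-\nabla^*$, and it also satisfies (a). So \eqref{rayest} holds for $\nabla^*$ too. Hence $\nabla:H^1(\R)\to L^2(\R)$ is bijective along every ray, with uniformly bounded inverse.

In a unitary frame that is parallel for $\Pi\frac d{dt}$, the operator $\nabla$ becomes $\frac d{dt}$ plus a uniformly bounded matrix. We now use the classical dichotomy theorem (see \cite{CL}): if such an operator is bijective from $H^1(\R)$ to $L^2(\R)$, then the equation has an exponential dichotomy on $\R$, with constants depending only on the bounds for the coefficient and for the inverse. This proves (b).

\emph{The case of dense non-closed rays.} Suppose only that $P$ is Fredholm, so that \eqref{apriori} holds for $\omega=0$. On a non-closed ray, the points of $S^*M$ at the times $t+2\pi j$, $j\in\Z$, are distinct. By \eqref{conc}, the terms of the finite sum defining $U_m^0(t)$ are asymptotically orthogonal. The same holds for $(PU_m)^0(t)$. This gives \eqref{rayest} on non-closed rays without averaging over $\omega$. Since $w$ has compact support, the estimate passes to all rays by continuity. We treat $P^*$ in the same way and obtain (b).

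\emph{(b)$\Rightarrow$(c).} We use a standard quadratic form; compare \cite{Le}. By (b) there are $C,\delta>0$ such that every solution of \eqref{transport} satisfies
$$
|v(t)|\le Ce^{-\delta T}\bigl(|v(t-T)|+|v(t+T)|\bigr)\qquad\text{for all }T>0 .
$$
Fix $T$ so large that $|v(t-T)|^2+|v(t+T)|^2\ge3|v(t)|^2$. Define $J$, block diagonal with respect to the eigenspaces of $h$, by
$$
\la Jv(t),v(t)\ra=\int_{t-T}^t|v|^2-\int_t^{t+T}|v|^2 .
$$
Then $J$ is smooth on $\Sigma$ and satisfies (N1). Moreover $\frac d{dt}\la Jv,v\ra\le-|v|^2$, so (N2) follows from Lemma \ref{lem:transport}. Being strictly decreasing, $\la Jv,v\ra$ is positive on the non-zero solutions that decay as $t\to+\infty$. It is negative on those that decay as $t\to-\infty$. These two spaces are complementary, so $J$ is invertible.
\end{proof}

The last argument also identifies the fibres of $E^-$, by projection, with the unstable spaces of the dichotomies. In this sense $E^-$ is the bundle of amplified waves.

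\section{Problems with non-zero index}\label{sec:ex}

In this section $\pm k$ denotes $k$ times a sign that does not depend on $k$. Since $k$ may be replaced by $-k$, such signs are irrelevant.

Let $\gamma_1,\dots,\gamma_d$ be Hermitian matrices of size $2^{\lfloor d/2\rfloor}$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Put $\omega=\xi/|\xi|$ and $\Pi_\pm=\frac12(I\pm\gamma\cdot\omega)$. Then $\Pi_\pm\gamma_j\Pi_\pm=\pm\omega_j\Pi_\pm$. To a Hermitian matrix function that is affine in $\omega$,
$$
b(\omega)=b_0(t,x)+\sum_j\omega_jb_j(t,x),
$$
we assign the Hermitian matrix function $\hat b=I\otimes b_0+\sum_j\gamma_j\otimes b_j$ on $X$. It satisfies
\begin{equation}\label{compress}
(\Pi_\pm\otimes I)\,\hat b\,(\Pi_\pm\otimes I)=\Pi_\pm\otimes b(\pm\omega).
\end{equation}
In this way a term of order zero produces a damping that depends on the direction of the wave. Our choices of $b$ are modelled on the lattice Hamiltonians for topological insulators \cite{QHZ}.

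Let $M$ be flat, with $0$ an interior point. Let $0\le\chi_0\le1$ be a cutoff supported near $0$, with $\chi_0(0)=1$. Define $F:\Sigma\to\R^{2d+1}$ by
$$
F=\bigl(\chi_0x,\ \chi_0\sin kt,\ \chi_0\omega_2,\dots,\chi_0\omega_d,\ 1-\chi_0(\cos kt+\omega_1)\bigr).
$$
This map is affine in $\omega$, and it is constant where $\chi_0=0$. Where $\chi_0\ne0$, its first $2d$ components vanish only if $x=0$, $\sin kt=0$ and $\omega=\pm e_1$. At these points the last component is $-1$, $1$ or $3$. So $F\ne0$ everywhere. The south pole of $S^{2d}$ has exactly $|k|$ preimages under $F/|F|$, namely the points with $x=0$, $\cos kt=1$, $\omega=e_1$. They are regular and have the same orientation. Hence $\deg(F/|F|)=\pm k$.

Let $\Gamma_1,\dots,\Gamma_{2d+1}$ be Clifford matrices of size $2^d$, and set
\begin{equation}\label{b}
b=\Gamma\cdot F .
\end{equation}
The negative bundle $W$ of $b$ is the pullback of the Bott bundle on $S^{2d}$. By rotation invariance, the Chern character form of the Bott bundle is its rank plus a multiple of the volume form, and its integral is $\pm1$. The form $\ch(\operatorname{ran}\Pi_+)$ depends only on $\omega$. Therefore
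\begin{equation}\label{chW}
\int_\Sigma\ch(\operatorname{ran}\Pi_+\otimes W)=\pm k\,\rank\Pi_+(e_1).
\end{equation}

\subsection{Even dimensions: proof of Theorem \ref{thm:ex}(i)}

Take $b$ from \eqref{b} and set
$$
A_j=\gamma_j\otimes I,\qquad B=r\hat b,\qquad J=\Pi_+\otimes b(\omega)+\Pi_-\otimes b(-\omega).
$$
Then $J$ is invertible and satisfies (N1). By \eqref{compress}, on the eigenspaces of $h$ the form of $\cL J$ equals $2r|F(\pm\omega)|^2+O(1)$ as $r\to\infty$. So (N2) holds for large $r$. Near $\p X$ we have $J=I\otimes\Gamma_{2d+1}$ and $\cL J=2rI$, which gives (N4).

Since $d$ is even, there is a Hermitian involution $\gamma_{d+1}$ that anticommutes with $\gamma_1,\dots,\gamma_d$. Let $\cN$ be the $+1$ eigenspace of the Hermitian involution $i\gamma_{d+1}(\gamma\cdot\nu)\otimes I$. This involution anticommutes with the invertible matrices $A_\nu$ and $JA_\nu$. Hence both have signature $(n/2,n/2)$, and their forms vanish on $\cN$, which has dimension $n/2$. So the boundary condition conserves energy, and (N3) holds.

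Finally, $E^-=E\oplus\iota^*E$ with $E=\operatorname{ran}\Pi_+\otimes W$. For even $d$ the two summands contribute equally to \eqref{index}. By \eqref{chW},
$$
\ind P=\pm2\cdot2^{d/2-1}k .\eqno\Box
$$

\subsection{Strictly hyperbolic systems: proof of Theorem \ref{thm:ex}(ii)}

Let $d=2$ and $\omega=(\cos\theta,\sin\theta)$. With the Pauli matrices $\sigma$, put
$$
\mathbf n(s_1,s_2)=(\sin s_1,\ \sin s_2,\ 1-\cos s_1-\cos s_2).
$$
Then $|\mathbf n|^2=1+2(1-\cos s_1)(1-\cos s_2)\in[1,9]$. The map $\mathbf n/|\mathbf n|$ has degree $\pm1$, since the south pole has the single, regular, preimage $(0,0)$. Let $\pi_+(s_1,s_2)$ be the positive spectral projection of $\sigma\cdot\mathbf n$, and now take
$$
b=8\pi_+(kt,x_1)\otimes I+I\otimes\sigma\cdot\mathbf n(x_2,\theta).
$$
This $4\times4$ matrix is affine in $\omega$. Its eigenvalues $\mu_1,\dots,\mu_4$ lie in $[-3,-1]$, $[1,3]$, $[5,7]$ and $[9,11]$, respectively. Its negative bundle $W$ is a tensor product of two line bundles. They have Chern numbers $\pm k$ on the $(t,x_1)$-torus and $\pm1$ on the $(x_2,\theta)$-torus. Hence $\int_\Sigma\ch W=\pm k$.

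Set $B=r\hat b$ and
$$
h=(\gamma\cdot\xi)\otimes I+\epsilon\Bigl((\gamma\cdot\xi)\otimes b_0+I\otimes\sum_j\xi_jb_j\Bigr).
$$
On $\operatorname{ran}\Pi_\pm\otimes\C^4$ the coefficient of $\epsilon$ compresses to $\pm|\xi|\,b(\pm\omega)$. By first-order perturbation theory, the eigenvalues of $h$ are
$$
\pm|\xi|\bigl(1+\epsilon\mu_l(\pm\omega)+O(\epsilon^2)\bigr).
$$
They are simple for small $\epsilon>0$. As $\epsilon\to0$, their eigenprojections $\Pi_{\pm,l}$ converge uniformly to the tensor products of $\Pi_\pm$ with the eigenprojections of $b(\pm\omega)$. By \eqref{compress}, we can fix $\epsilon$ so that $\operatorname{sgn}(\mu_l)\la\hat be,e\ra\ge\frac12$ for the unit vectors $e\in\operatorname{ran}\Pi_{\pm,l}$. Then
$$
J=\sum_{\pm,l}\operatorname{sgn}(\mu_l)\,\Pi_{\pm,l}
$$
is a Lyapunov symbol for large $r$.

For small $\epsilon$ the bundle $E^-$ is isomorphic to $E\oplus\iota^*E$, where $E=\operatorname{ran}\Pi_+\otimes W$. The line bundle $\operatorname{ran}\Pi_+$ is trivial, as it comes from a circle. So $\ind P=\pm2k$.

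Under $C^1$-small perturbations of the coefficients, the eigenvalues remain simple and the projections $\Pi_{\pm,l}$ change little in $C^1$. The same formula for $J$ then gives a Lyapunov symbol with an isomorphic negative bundle. \hfill$\Box$

\subsection{Surface waves: proof of Theorem \ref{thm:ex}(iii)}

Write the points of $M$ as $(x,y)\in[0,1]\times Y$, where $Y=\T^{d-1}$. Take $\gamma_j$, $\Pi_\pm$ and the matrix $b$ from \eqref{b} for the manifold $Y$, that is, in dimension $d-1$. We abbreviate $\gamma_j\otimes I$ and $\Pi_\pm\otimes I$ to $\gamma_j$ and $\Pi_\pm$. Put
$$
D=-i\sum_j\gamma_j\p_{y_j},\qquad B_1=r\bigl((1-x)\hat b(t,y)+xI\bigr),\qquad a=\max|B_1| .
$$
For $u=(v,w)$ consider the problem
\begin{equation}\label{slab}
\begin{gathered}
\p_tv+(\p_x+D)w+B_1v=f_1,\qquad \p_tw+(\p_x-D)v+3aw=f_2,\\
w=0\quad\text{for }x=0,1 .
\end{gathered}
\end{equation}
The system is symmetric hyperbolic with wave speeds $\pm1$. In the variables $v\pm w$, the boundary conditions are reflections with coefficient one. Every eigenvector of $h$ has $|v|=|w|$. Hence $J=I$ satisfies (N1)--(N3).

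Write $P=\p_t+\cA+B$, where $\cA$ is the spatial principal part. On an eigenfunction of $D$ with eigenvalue $\mu$, the operator $\cA$ reduces to a skew-adjoint ordinary differential operator. Its eigenvalues are $\pm i(\pi^2l^2+\mu^2)^{1/2}$, $l\ge1$, and zero. Its kernel is spanned by $(e^{\mu x},0)$. Zero modes of this kind are known for Dirac operators \cite{Sc}.

It follows that $\p_t+\cA$ is skew-adjoint on $D(P)$, and that $\cA$ has a compact inverse on $H_1=H_0^\perp$, where $H_0=\ker\cA$. With respect to $H_0\oplus H_1$ write
$$
P=(P_0\oplus P_1)+\mathcal C,
$$
where $\mathcal C$ is the off-diagonal part of $B$. We treat the three terms in turn.

\emph{Step 1: $P_1$ is Fredholm of index zero.} The involution $\varsigma(v,w)=(v,-w)$ anticommutes with $\cA$. So $S_1=\varsigma\cA^{-1}$ is self-adjoint on $H_1$. For $u\in D(P_1)$ this gives
$$
\re\bigl((\p_t+\cA)u,S_1u\bigr)=(\varsigma u,u)=\|v\|^2-\|w\|^2 .
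$$
Consequently, for $s\ge0$,
$$
\re\bigl((P_1+s)u,u\bigr)\ge3a\|w\|^2-a\|v\|^2\ge a\|u\|^2-2a\|(\p_t+\cA)u\|\,\|S_1u\| .
$$
The eigenfunction expansion shows that $S_1$ is compact from $D(P_1)$ to $L^2$. Hence $P_1+s$ has finite-dimensional kernel and closed range for all $s\ge0$. It is invertible for large $s$, which proves the claim.

\emph{Step 2: the index of $P_0$.} Let $\kappa(x,\mu)=e^{\mu x}/\|e^{\mu\,\cdot}\|_{L^2(0,1)}$. The map $V\phi=\kappa(x,D)\phi$ is an isometry of $L^2(Y)$ onto $H_0$. It identifies $P_0$ with $\p_t+V^*B_1V$.

As $\mu\to+\infty$, the densities $\kappa(\cdot,-\mu)^2$ and $\kappa(\cdot,\mu)^2$ concentrate at $x=0$ and $x=1$, respectively. Also $\kappa(\cdot,\pm\mu+c)-\kappa(\cdot,\pm\mu)\to0$ in $L^2(0,1)$, uniformly for bounded $c$. Expand $\hat b$ in its absolutely convergent Fourier series in $y$. For the coefficient $\hat b_m$, $m\in\Z^{d-1}$, these facts give, as $|\eta|\to\infty$,
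\begin{gather*}
\int_0^1(1-x)\,\kappa(x,\gamma\cdot(\eta+m))\,\hat b_m\,\kappa(x,\gamma\cdot\eta)\,dx-\Pi_-\hat b_m\Pi_-\to0,\\
\int_0^1x\,\kappa(x,\gamma\cdot\eta)^2\,dx-\Pi_+\to0 .
\end{gather*}
Here $\Pi_\pm$ are evaluated at $\omega=\eta/|\eta|$. Thus $V^*B_1V$ differs from $rJ_Y(t,y,D_y)$ by a compact operator depending continuously on $t$, where
$$
J_Y=\Pi_-\hat b\,\Pi_-+\Pi_+ .
$$
Such a difference is compact from $D(\p_t)$ to $L^2$. So is the operator $1-\varphi(D_t,D_y)$, where $\varphi(\tau,\eta)$ is the cutoff of Section \ref{sec:fred} for $h=0$. Up to a compact operator, $P_0$ is therefore
$$
\p_t+rJ_Y(t,y,D_y)\,\varphi(D_t,D_y).
$$
The second term is a classical pseudodifferential operator of order zero on $\T\times Y$.

By \eqref{compress}, $J_Y$ is invertible, and its negative bundle is $\iota^*(\operatorname{ran}\Pi_+\otimes W)$. At $\tau=0$ we have $\cL J_Y=2rJ_Y^2-\p_tJ_Y$, which is positive for large $r$. Apply Proposition \ref{prop} on $Y$ with $h=0$, the computation of $\ind Q$ in Section \ref{sec:ind}, and \eqref{chW}. We find that $P_0$ is Fredholm and
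$$
\ind P_0=\pm k\,\rank\Pi_+(e_1)=\pm k\max\bigl\{1,2^{\lfloor(d-1)/2\rfloor-1}\bigr\}.
$$

\emph{Step 3: the coupling does not change the index.} As in \cite{KR}, we show that the square of the perturbation is compact. Let $Z=\p_t+\cA+1$. We first check that $Z^{-1}\mathcal CZ^{-1}$ is compact on $L^2$. In each of its two blocks, one factor $Z^{-1}$ acts on $H_0$, where it equals $(\p_t+1)^{-1}$. This factor is a norm limit of its truncations to finitely many time frequencies. Since $B$ is a trigonometric polynomial in $t$, after truncation the other factor also involves only finitely many time frequencies. It acts on $H_1$, so it is compact on those frequencies.

Let $G:L^2\to D(P)$ be a parametrix of $P_0\oplus P_1=Z+B'$, where $B'$ is bounded. Then $G=Z^{-1}(ZG)$, and $G=(I-GB')Z^{-1}$ up to an operator of finite rank. Hence $(\mathcal CG)^2$ is compact. It follows that $I+s\mathcal CG$ is Fredholm for $0\le s\le1$, and so has index zero. Since $PG=I+\mathcal CG$ up to finite rank, $P$ is Fredholm and
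$$
\ind P=\ind P_0+\ind P_1=\ind P_0 .\eqno\Box
$$

\section{Solution regularity}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\varrho>0$ be a smooth function on $T^*X\setminus0$, homogeneous of degree one. Let $\Lambda_s$ be an invertible scalar operator with principal symbol $\varrho^s$. The operator $P$ in $H^s(X)$, with domain $\{u\in H^s:Pu\in H^s\}$, is conjugate to $\Lambda_sP\Lambda_s^{-1}$ in $L^2$. The latter differs from $P$ by an operator of order zero with principal symbol $-s\{p,\log\varrho\}$.

(i) Choose $\varrho=|\xi|$ near $\{\det p=0\}$, and apply Proposition \ref{prop} and Section \ref{sec:ind}.

(ii) A Lyapunov symbol for one value of $s$ also serves for nearby values. By (i), the index of $P$ in $H^s$ is therefore constant on $[s_0,s_1]$. This index equals
$$
\dim(\ker P\cap H^s)-\dim(\ker P^\dagger\cap H^{-s}).
$$
The first space shrinks as $s$ grows, and the second expands. So both are independent of $s\in[s_0,s_1]$.

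Let $u\in H^{s_0}$ and $f=Pu\in H^{s_1}$. Then $f$ annihilates $\ker P^\dagger\cap H^{-s_0}=\ker P^\dagger\cap H^{-s_1}$. Hence $f=P\tilde u$ for some $\tilde u\in H^{s_1}$. Since $u-\tilde u\in\ker P\cap H^{s_0}\subset H^{s_1}$, we get $u\in H^{s_1}$.

(iii) Since $\det h\ne0$, we have $\tau\ne0$ on $\{\det p=0\}$. So we may choose $\varrho=|\tau|$ near this set. There $\{p,\log\varrho\}=-\p_th/\tau=0$. Thus Proposition \ref{prop} applies with the same $J$ for all $s\in\R$, and the index does not depend on $s$. The argument in (ii) now works for all $s_0<s_1$. Every distribution on $X$ belongs to some $H^{s_0}$, and the assertion follows.
\end{proof}

\end{document}
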